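\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\dimaff}{\dim_{\mathrm{aff}}}

\begin{document}

\title[A short proof of the dimension formula for affine IFS]{A short proof of the dimension formula for affine iterated function systems on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

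\begin{abstract}
Consider an affine iterated function system on $\R^d$ with Zariski dense linear parts. Li, Pan and Zhang proved that the Furstenberg-typical projections of its self-affine measures have the largest possible dimension. They deduced that, under the strong open set condition, these measures have the Lyapunov dimension and the attractor has the affinity dimension.

We give a short proof of these results in their most general form, which assumes only a simple Lyapunov spectrum and a transversality condition. We show that if one Ledrappier--Young partial dimension is positive, then the preceding one equals $1$. The reason is that fiberwise measures depend measurably on the direction of projection, and this forces the projected measure to be almost translation invariant at most scales. No sumset estimate or inverse theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

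Let $\{f_i(x)=M_ix+a_i\}_{i\in I}$ be a finite family of contractions of $\R^d$ with $M_i\in\GL_d(\R)$. Such a family is called an affine iterated function system (IFS). Its attractor $\Lambda$ is the only nonempty compact set with $\Lambda=\bigcup_if_i(\Lambda)$. For similarities satisfying the open set condition, $\dimH\Lambda$ is a function of the contraction ratios \cite{Hut}. The carpets of Bedford and McMullen \cite{Bed,McM} show that an analogous formula for affine maps requires some irreducibility of the linear parts.

Li, Pan and Zhang \cite{LPZ} recently established such a formula in every dimension. The purpose of this paper is to give a short proof of their results. Theorems \ref{thm:set}, \ref{thm:measure}, \ref{thm:proj} and \ref{thm:general} below are their Theorems 1.1, 1.2, 1.3 and 1.8. All four will be derived from Theorem \ref{thm:key}.

\subsection{Dimension of self-affine attractors}
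Falconer \cite{Fal} bounded $\dimH\Lambda$ from above by the affinity dimension $\dimaff$. This is the value of $s$ at which $\sum\varphi^s(M_{i_1}\cdots M_{i_n})$, summed over words of length $n$, has zero exponential growth rate, where $\varphi^s$ is the singular value function. Under irreducibility and separation assumptions, equality was proved by B\'ar\'any, Hochman and Rapaport \cite{BHR} for $d=2$, and follows from work of Rapaport \cite{Rap} and Morris and Sert \cite{MS} for $d=3$. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} have given another proof in the plane, based on a restricted projection theorem.

We call the IFS \emph{Zariski dense} if the $M_i$ generate a Zariski dense subgroup of $\GL_d(\R)$. It satisfies the \emph{strong open set condition} (SOSC) if some bounded open set $O$ meeting $\Lambda$ has pairwise disjoint images $f_i(O)\subset O$.

\begin{thm}\label{thm:set}
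For a Zariski dense affine IFS satisfying SOSC, $\dimH\Lambda=\dimaff$.
\end{thm}

\subsection{Dimension of self-affine measures}
From now on an IFS $\cF$ comes with a positive probability vector $\bp=(p_i)_{i\in I}$. Let $\nu=\bp^{\otimes\Z}$ be the Bernoulli measure on $I^\Z$ and let $\sigma$ be the left shift. We split $\omega\in I^\Z$ into its past $\omega_-=(\omega_k)_{k<0}$ and its future $\omega_+=(\omega_k)_{k\ge0}$, so that $\nu=\nu_-\otimes\nu_+$. The self-affine measure $\mu$ is the law of
\[
\Pi(\omega_-)=\lim_{n\to\infty}f_{\omega_{-1}}\circ\cdots\circ f_{\omega_{-n}}(0).
\]
Let $0>\chi_1\ge\dots\ge\chi_d$ be the Lyapunov exponents of $M^n_\omega=M_{\omega_{n-1}}\cdots M_{\omega_0}$. The Furstenberg entropy is
\[
H(\cF)=H(\bp)-H\big(\omega_{-1}\mid\Pi(\omega_-)\big),
\]
where $H(\bp)$ is the Shannon entropy of $\bp$. For $h\ge0$, let $k\in\{0,\dots,d-1\}$ be maximal with $|\chi_1|+\dots+|\chi_k|\le h$, and put
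\[
\mathsf L(h)=k+\frac{h-|\chi_1|-\dots-|\chi_k|}{|\chi_{k+1}|}.
\]
The Lyapunov dimension of $\mu$ is $\dimL\mu=\min\{d,\mathsf L(H(\bp))\}$.

\begin{thm}\label{thm:measure}
If $\cF$ is Zariski dense, then $\dimH\mu=\mathsf L(H(\cF))$. If it also satisfies SOSC, then $\dimH\mu=\dimL\mu$.
\end{thm}

\subsection{Projections without separation conditions}
The Ledrappier--Young formula \cite{BK,Feng} turns Theorem \ref{thm:measure} into a statement about projections. Let $V_k(\omega_+)$ be the space of vectors whose exponential growth rate under $M^n_\omega$ is at most $\chi_k$, and let $V_{d+1}=\{0\}$. Write $P^V$ for the orthogonal projection with kernel $V$.

\begin{thm}\label{thm:proj}
If $\cF$ is Zariski dense and $1\le k\le d$, then for $\nu_+$-a.e.\ $\omega_+$,
\[
\dimH P^{V_k(\omega_+)}\mu=\min\{k-1,\dimH\mu\}.
\]
\end{thm}

The projection theorems in \cite{BHR,Rap} assume exponential separation and rely on Hochman's inverse theorem \cite{Hoc}. Theorem \ref{thm:proj} allows arbitrary overlaps.

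\subsection{Main technical result}
Suppose that the Lyapunov spectrum is \emph{simple}, that is, $\chi_1>\dots>\chi_d$. By Oseledets' theorem \cite[Theorem 3.4.11]{Arn}, for $\nu$-a.e.\ $\omega$ there is a measurable splitting of $\R^d$ into lines $E_1(\omega),\dots,E_d(\omega)$ with
\begin{equation}\label{eq:osel}
M_{\omega_0}E_j(\omega)=E_j(\sigma\omega),\qquad
\lim_{n\to\infty}\frac1n\log\big\|M^n_\omega|_{E_j(\omega)}\big\|=\chi_j .
\end{equation}
Moreover $V_j(\omega_+)=E_j(\omega)\oplus\dots\oplus E_d(\omega)$, and $U^j(\omega_-)=E_1(\omega)\oplus\dots\oplus E_j(\omega)$ depends only on the past. We set $U^0=\{0\}$.

The dimension of $P^{V_k(\omega_+)}\mu$ has an almost sure value $D_k$; see Theorem \ref{thm:LY}. Thus $D_1=0$ and $D_{d+1}=\dimH\mu$. The differences $\delta_j=D_{j+1}-D_j$ lie in $[0,1]$ and are called the \emph{partial dimensions}.

\begin{defi}
For $1\le m<q\le d$, we say that $\cF$ is \emph{$(m,q)$-transverse} if, for $\nu\otimes\nu_+$-a.e.\ $(\omega,\eta)$,
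\[
V_{m+1}(\eta)\cap\big(U^{m-1}(\omega_-)\oplus E_q(\omega)\big)=\{0\}.
\]
Following \cite{LPZ}, $\cF$ has the \emph{Oseledets non-concentration property} (ONC) at level $d_0\in\{1,\dots,d\}$ if it is $(m,q)$-transverse whenever $1\le m<q\le d_0$.
\end{defi}

The strongest result of \cite{LPZ} is the following.

\begin{thm}\label{thm:general}
If $\cF$ has simple Lyapunov spectrum and the ONC at level $d_0$, then $D_k=\min\{k-1,D_{d_0+1}\}$ for $1\le k\le d_0+1$.
\end{thm}

We prove a statement about two consecutive indices. It shows in particular that only the cases $q=m+1$ of the ONC are needed.

\begin{thm}\label{thm:key}
Let $\cF$ have simple Lyapunov spectrum and be $(m,m+1)$-transverse, where $1\le m\le d-1$. If $\delta_{m+1}>0$, then $\delta_m=1$.
\end{thm}

\subsection{Idea of the proof of Theorem \ref{thm:key}}
Let $x_1,\dots,x_d$ be coordinates along the Oseledets lines, and let $\pi x=(x_1,\dots,x_m)$. The kernel of $\pi$ is $V_{m+1}(\omega_+)$.

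\smallskip
\textbf{I.} Keep the first $n$ letters of the future and resample the others. This replaces $\pi$ by a projection $\tilde\pi$. To first order, $\tilde\pi$ differs from $\pi$ by the shear $x_m\mapsto x_m+c\,r_nx_{m+1}$, where $r_n$ is exponentially small and, by transversality, $c\neq0$. On the other hand, the fiberwise measures of $\pi$ and $\tilde\pi$ are close, just because they depend measurably on the future.

\smallskip
\textbf{II.} Take two small sets $Q,Q'$, and weight $\mu$ on each of them by the fiberwise probability of the other. The two resulting measures have the same image under $\pi$, and by I almost the same image under $\tilde\pi$. But the shear moves these images by different amounts, since $\delta_{m+1}>0$ makes $x_{m+1}$ vary along the fibers. So the common image is almost invariant under a translation in the $x_m$ direction of size about $r_n$.

\smallskip
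\textbf{III.} The ratios $r_{n-1}/r_n$ are bounded, so this happens at most scales. Hence most binary digits of $x_m$ are almost unbiased, and $\delta_m=1$.

\smallskip
Several of these ideas have earlier sources. Using the fiberwise measure to compare two nearby projections is due to Wu \cite{Wu}. It was adapted to non-conformal systems by Li, Pan, Tong and Xu \cite{LPTX} and in \cite{LPZ}, from which we also take the coupling of two futures with a common prefix. Obtaining translation invariance from two descriptions of the same conditional measures is the principle of the high entropy method of Einsiedler and Katok \cite{EK}. Using measurability as a substitute for continuity is familiar from that method and from the exponential drift of Benoist and Quint \cite{BQ11}. In III we average entropy over translated grids, as in \cite{Var}.

The new step is II, which is Lemma \ref{lem:two}. It takes the place of Wu's entropy increase theorem and of the spreading and slab-filling properties in \cite{LPZ}. It does not require $D_m=m-1$, which is why consecutive indices suffice. We also need neither a lift to a strongly separated system nor H\"older continuity of the Oseledets spaces. The only substantial results quoted in the proof of Theorem \ref{thm:key} are Oseledets' theorem and the Ledrappier--Young formula.

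\subsection{Notation}
Logarithms, entropies and Lyapunov exponents are in base $2$. We write $F\xi$ for the image of a measure $\xi$ under a map $F$, and $\phi\cdot\xi$ for the measure with density $\phi$ with respect to $\xi$. The total variation of a signed measure $\xi$ is $|\xi|$. Probabilities and expectations $\bbE$ refer to a pair $(\omega,\eta)$ with law $\nu\otimes\nu_+$.

\section{Preliminaries}

\subsection{Fiberwise measures and the Ledrappier--Young formula}
Let $\mu_x^V$ be the conditional measure of $\mu$ on $x+V$. For $V=V_k(\omega_+)$ we take these measures to be jointly measurable in $(\omega_+,x)$, by disintegrating $\nu_+\otimes\mu$ over the map $(\omega_+,x)\mapsto(\omega_+,P^{V_k(\omega_+)}x)$.

The next result is \cite[Theorems 1.3 and 1.4]{Feng} for a Bernoulli measure, with the direction of time reversed; see also \cite{BK}. It assumes no separation.

\begin{thm}[Ledrappier--Young formula]\label{thm:LY}
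Suppose that the Lyapunov spectrum is simple. There are numbers $\delta_1,\dots,\delta_d$ with
\begin{equation}\label{eq:LY}
\delta_1|\chi_1|+\dots+\delta_d|\chi_d|=H(\cF)
\end{equation}
such that, for $1\le k\le l\le d$ and $\nu_+\otimes\mu$-a.e.\ $(\omega_+,x)$, the measure $P^{V_{l+1}(\omega_+)}\mu_x^{V_k(\omega_+)}$ is exact dimensional with dimension $\delta_k+\dots+\delta_l$.
\end{thm}

The case $k=1$ gives $D_{l+1}=\delta_1+\dots+\delta_l$. For $k=l$ the measure is carried by a line, so $\delta_k\in[0,1]$.

We also use the following standard fact \cite{You,FLR}. If a compactly supported probability measure on a Euclidean space is exact dimensional with dimension $\alpha$, then its entropy for the dyadic cubes of side $2^{-t}$ is $\alpha t+o(t)$.

\subsection{Zariski density and transversality}
\begin{lemma}\label{lem:zar}
A Zariski dense IFS has simple Lyapunov spectrum and the ONC at level $d$.
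\end{lemma}

\begin{proof}
Simplicity is the theorem of Gol'dsheid and Margulis \cite{GM}; see \cite[Theorem 10.9]{BQ16}. Fix $1\le m<d$. The law of $V_{m+1}(\eta)$, viewed in the projective space of $\wedge^{d-m}\R^d$, is stationary for the matrices $M_i^{-1}$. By Zariski density these act strongly irreducibly on $\wedge^{d-m}\R^d$. A stationary measure for a strongly irreducible action gives no mass to proper projective subspaces \cite[Proposition III.2.3]{BL}. For a fixed $m$-dimensional space $W$, the condition $V\cap W\ne\{0\}$ is a nontrivial linear equation on $\wedge^{d-m}V$. Hence $V_{m+1}(\eta)\cap W=\{0\}$ almost surely. Apply this to $W=U^{m-1}(\omega_-)\oplus E_q(\omega)$, which is independent of $\eta$.
\end{proof}

\subsection{Reduction to Theorem \ref{thm:key}}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:proj}]
If $\delta_q>0$ for some $q\le d_0$, then Theorem \ref{thm:key} gives successively $\delta_{q-1}=1,\dots,\delta_1=1$. Hence
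\begin{equation}\label{eq:stair}
(\delta_1,\dots,\delta_{d_0})=(1,\dots,1,\delta,0,\dots,0)
\end{equation}
for some $\delta\in[0,1]$, where either string may be empty. Taking partial sums gives Theorem \ref{thm:general}. By Lemma \ref{lem:zar}, Theorem \ref{thm:proj} follows from the case $d_0=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Now \eqref{eq:stair} holds with $d_0=d$. Together with \eqref{eq:LY}, it gives $\dimH\mu=\sum_j\delta_j=\mathsf L(H(\cF))$.

Assume SOSC. Since $O$ meets $\Lambda$, some composition of the $f_i$ maps $\Lambda$ into $O$. The corresponding word occurs in almost every past, and $f_i(O)\subset O$ for all $i$, so $\mu(O)=1$. Therefore $\Pi(\omega_-)\in f_{\omega_{-1}}(O)$ almost surely. As the sets $f_i(O)$ are disjoint, $\Pi(\omega_-)$ determines $\omega_{-1}$, and $H(\cF)=H(\bp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
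Only the lower bound is needed \cite{Fal}, and we may assume $\dimaff>0$. Suppose first that $\dimaff<d$, and let $\eps>0$. By \cite[Theorem 1.4]{MS}, a Zariski dense IFS with SOSC and $0<\dimaff<d$ has a subsystem, consisting of $n$-fold compositions for some $n$, with the following properties. It is Zariski dense, it is strongly separated (so it satisfies SOSC), and its self-affine measure with equal weights has Lyapunov dimension at least $\dimaff-\eps$. This measure is carried by $\Lambda$, so Theorem \ref{thm:measure} gives $\dimH\Lambda\ge\dimaff-\eps$.

If $\dimaff\ge d$, then $\sum_i|\det M_i|\ge1$. Comparing the volumes of $O$ and its images shows that equality holds. For the weights $p_i=|\det M_i|$ we have $H(\bp)=\sum_j|\chi_j|$, so Theorem \ref{thm:measure} gives $\dimH\mu=d$.
\end{proof}

\section{Strategy for the proof of Theorem \ref{thm:key}}

For the rest of the paper, $\cF$ and $m$ satisfy the hypotheses of Theorem \ref{thm:key}, including $\delta_{m+1}>0$. After a homothety, we may assume that $\Lambda$ lies in the unit ball.

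\subsection{Oseledets coordinates}
Choose unit vectors $v_j(\omega)\in E_j(\omega)$ measurably. Given $\omega$, we write $x=\sum_jx_jv_j(\omega)$ for $x\in\R^d$, and set
\[
\pi_\omega x=(x_1,\dots,x_m)\in\R^m,\qquad\rho_\omega=\pi_\omega\mu .
\]
The kernel of $\pi_\omega$ is $V_{m+1}(\omega_+)$. Define nonzero numbers $\lambda_{j,n}=\lambda_{j,n}(\omega)$ and $r_n=r_n(\omega)$ by
\[
M^n_\omega v_j(\omega)=\lambda_{j,n}\,v_j(\sigma^n\omega),\qquad r_n=|\lambda_{m+1,n}/\lambda_{m,n}|.
\]
We use three constants depending only on $\cF$ and $m$:
\[
\gamma=\chi_m-\chi_{m+1},\qquad g=\tfrac13\min_j(\chi_j-\chi_{j+1}),\qquad C=\max_i\|M_i\|\,\|M_i^{-1}\| .
\]
By \eqref{eq:osel}, for almost every $\omega$,
\begin{equation}\label{eq:rn}
r_0=1,\qquad r_{n-1}\le Cr_n,\qquad\log r_n=-\gamma n+o(n).
\end{equation}
If $j\le m<k$ and $(j,k)\ne(m,m+1)$, then $\chi_j-\chi_k\ge\gamma+3g$. So, for almost every $\omega$ and all large $n$,
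\begin{equation}\label{eq:others}
|\lambda_{k,n}/\lambda_{j,n}|\le2^{-2gn}r_n\qquad\text{for all such }(j,k).
\end{equation}

\subsection{The translation defect}
A \emph{box} is a set $R=[0,w)^{m-1}\times[0,s)\subset\R^m$, where $w$ and $s$ are integer powers of $2$. We call $w$ its width and $s$ its height; for $m=1$ the width plays no role. For $z\in\R^m$ and a finite signed measure $\xi$ on $\R^m$, put
\[
|z|_R=\frac{|z_1|+\dots+|z_{m-1}|}{w}+\frac{|z_m|}{s},\qquad
\|\xi\|_R=\frac1{\operatorname{vol}R}\int_{\R^m}|\xi(z+R)|\,dz .
\]
Then $\|\cdot\|_R$ is a translation invariant seminorm, and $\|\xi\|_R\le|\xi|$. The symmetric difference of $y-R$ and $y'-R$ has volume at most $2|y-y'|_R\operatorname{vol}R$. By Fubini's theorem, if $\xi$ is a finite positive measure and $F,G$ are Borel maps into $\R^m$, it follows that
\begin{equation}\label{eq:move}
|F-G|_R\le\theta\ \text{ $\xi$-a.e.}\quad\Longrightarrow\quad\|F\xi-G\xi\|_R\le2\theta|\xi| .
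\end{equation}

Let $\be=(0,\dots,0,1)\in\R^m$, and let $\tau_b$ be the translation by $b\be$. The \emph{defect} of a probability measure $\rho$ with respect to a box $R$ of height $s$ is
\[
\Psi(\rho,R)=\|\tau_s\rho-\rho\|_R\in[0,2].
\]

\subsection{Two estimates for the defect}
The first estimate says that $\delta_m<1$ forces a definite defect on average. Let $R_{T,t}$ be the box of width $2^{-T}$ and height $2^{-t}$.

\begin{prop}\label{prop:lower}
For $0<\beta<1$ and almost every $\omega$,
\[
\liminf_{T\to\infty}\frac1T\sum_{\beta T<t\le T}\Psi(\rho_\omega,R_{T,t})\ge2(1-\beta)(1-\delta_m).
\]
\end{prop}

The second says that the defect is small at heights somewhat larger than $r_n$. For $L>1$, let $\Psi_{n,L}(\omega)$ be the supremum of $\Psi(\rho_\omega,R)$ over the countably many boxes with
\begin{equation}\label{eq:adm}
w\ge2^{-gn}r_n,\qquad Lr_n\le s\le CLr_n .
\end{equation}
It is understood to be $0$ if there is no such box.

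\begin{prop}\label{prop:upper}
For every $\eps\in(0,1)$ there is $L>1$ such that $\bbE\,\Psi_{n,L}\le20\eps$ for all large $n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix $\beta<1$ with $\beta(1+g/\gamma)>1$. Let $\eps\in(0,1)$, and take $L$ from Proposition \ref{prop:upper}. For a typical $\omega$ and an integer $t\ge0$, let $n(t)$ be the least $n$ with $Lr_n\le2^{-t}$. By \eqref{eq:rn},
\[
Lr_{n(t)}\le2^{-t}\le CLr_{n(t)},\qquad n(t)=t/\gamma+o(t).
\]
In particular, the function $n(\cdot)$ takes each value at most $1+\log C$ times. If $T$ is large and $\beta T<t\le T$, then $n(t)\le2T/\gamma$ and
\[
\log\big(2^{-gn(t)}r_{n(t)}\big)=-(1+g/\gamma)t+o(t)\le-T .
\]
Thus $R_{T,t}$ satisfies \eqref{eq:adm} with $n=n(t)$, and
\[
\sum_{\beta T<t\le T}\Psi(\rho_\omega,R_{T,t})\le(1+\log C)\sum_{n\le2T/\gamma}\Psi_{n,L}(\omega).
\]
Divide by $T$, take the lower limit, and integrate over $\omega$. Fatou's lemma and the two propositions give
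\[
2(1-\beta)(1-\delta_m)\le(1+\log C)\cdot\frac2\gamma\cdot20\eps .
\]
Since $\beta$, $C$ and $\gamma$ do not depend on $\eps$, we conclude that $\delta_m=1$.
\end{proof}

\section{Entropy and the defect: proof of Proposition \ref{prop:lower}}

Fix a typical $\omega$ and write $\rho=\rho_\omega$. For integers $0\le t\le T$ and $u\in[0,1)^m$, let $H_u(t)$ be the entropy of $\rho$ for the tiling of $\R^m$ by translates of $R_{T,t}$ that has a vertex at $u$. Each tile for $u$ meets at most $2^m$ tiles for $0$, and conversely. Hence
\begin{equation}\label{eq:shiftgrid}
|H_u(t)-H_0(t)|\le m .
\end{equation}
Put $T'=\lfloor\beta T\rfloor$. We estimate $H_0(T)-H_0(T')$ in two ways.

\smallskip
\noindent\textbf{Step 1} (Upper bound). By Theorem \ref{thm:LY}, $H_0(T)=D_{m+1}T+o(T)$. Next, $H_0(T')$ is the sum of two terms. The first is the entropy of $(x_1,\dots,x_{m-1})$ at scale $2^{-T}$, which is $D_mT+o(T)$. The second is the conditional entropy of $x_m$ at scale $2^{-T'}$, given $(x_1,\dots,x_{m-1})$ at scale $2^{-T}$.

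The second term can only decrease if we condition on the exact value of $(x_1,\dots,x_{m-1})$. It then becomes the $\mu$-average over $y$ of the entropy of $x_m$ at scale $2^{-T'}$ under $\mu_y^{V_m(\omega_+)}$. The law of $x_m$ under this measure is an affine copy of $P^{V_{m+1}(\omega_+)}\mu_y^{V_m(\omega_+)}$, so it is exact dimensional with dimension $\delta_m$. By bounded convergence, the average is $\delta_mT'+o(T)$. Since $D_{m+1}=D_m+\delta_m$, we obtain
\begin{equation}\label{eq:entup}
H_0(T)-H_0(T')\le\delta_m(T-T')+o(T).
\end{equation}

\smallskip
\noindent\textbf{Step 2} (Lower bound). Let $1\le t\le T$, $R=R_{T,t}$ and $s=2^{-t}$. A tile $z+R_{T,t-1}$ splits into the halves $z+R$ and $z+s\be+R$. If these have masses $a$ and $b$, the splitting increases the entropy by at least $2\min\{a,b\}=a+b-|a-b|$, by concavity of the binary entropy function. Therefore
\[
H_u(t)-H_u(t-1)\ge1-\sum_z\big|\rho(z+R)-\rho(z+s\be+R)\big| .
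\]
Here $z$ runs over the translate by $u$ of a lattice that contains $\Z^m$ and has covolume $2\operatorname{vol}R$. So the average of the last sum over $u\in[0,1)^m$ is exactly $\frac12\Psi(\rho,R)$. Summing over $t$ and using \eqref{eq:shiftgrid}, we get
\begin{equation}\label{eq:entlow}
H_0(T)-H_0(T')\ge T-T'-\frac12\sum_{T'<t\le T}\Psi(\rho,R_{T,t})-2m .
\end{equation}
The proposition follows by comparing \eqref{eq:entup} and \eqref{eq:entlow}. \qed

\section{Approximate invariance: proof of Proposition \ref{prop:upper}}

\subsection{Two projections with similar fiberwise measures}
The following lemma involves no dynamics. Let $\pi,\tilde\pi:\R^d\to\R^m$ be linear maps, and let $\cQ$ be a finite Borel partition of $\Lambda$. For $Q\in\cQ$, let $\phi_Q$ and $\tilde\phi_Q$ be the conditional probabilities of $Q$ under $\mu$ given $\pi$ and given $\tilde\pi$, regarded as functions on $\Lambda$. Put
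\[
\Delta=\sum_{Q\in\cQ}\int|\phi_Q-\tilde\phi_Q|\,d\mu .
\]

\begin{lemma}\label{lem:two}
Let $R$ be a box of height $s$, let $\theta,\eps>0$, and let $K\ge1$. Suppose that there are real numbers $(b_Q)_{Q\in\cQ}$ such that
\begin{enumerate}
\item[(a)] $|\tilde\pi x-\pi x-b_Q\be|_R\le\theta$ for all $Q\in\cQ$ and $x\in Q$;
\item[(b)] $|b_Q-b_{Q'}|\le\eps s$ for all $Q,Q'\in\cQ$;
\item[(c)] the sum of $\int\phi_Q\phi_{Q'}\,d\mu$ over the pairs $(Q,Q')$ with $|b_Q-b_{Q'}|<s/K$ is at most $\eps$.
\end{enumerate}
Then $\Psi(\pi\mu,R)\le K(4\theta+2\Delta)+4\eps$.
\end{lemma}

\begin{proof}
Define positive measures on $\R^m$ by
\[
\rho_{QQ'}=\pi\big(1_Q\phi_{Q'}\cdot\mu\big),\qquad
\tilde\rho_{QQ'}=\tilde\pi\big(1_Q\tilde\phi_{Q'}\cdot\mu\big).
\]
Since $\phi_{Q'}$ is a function of $\pi x$, we have $\rho_{QQ'}=\pi(\phi_Q\phi_{Q'}\cdot\mu)$, and similarly for $\tilde\rho_{QQ'}$. Hence
\begin{equation}\label{eq:sym}
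\rho_{QQ'}=\rho_{Q'Q},\qquad\tilde\rho_{QQ'}=\tilde\rho_{Q'Q},\qquad\sum_{Q,Q'}\rho_{QQ'}=\pi\mu .
\end{equation}
Compare both $\tau_{b_Q}\rho_{QQ'}$ and $\tilde\rho_{QQ'}$ with $\tilde\pi(1_Q\phi_{Q'}\cdot\mu)$. By (a) and \eqref{eq:move},
\[
\big\|\tau_{b_Q}\rho_{QQ'}-\tilde\rho_{QQ'}\big\|_R\le2\theta|\rho_{QQ'}|+\int_Q|\phi_{Q'}-\tilde\phi_{Q'}|\,d\mu .
\]
The sum of the right side over all pairs is $2\theta+\Delta$. By the symmetry \eqref{eq:sym}, the sum of the left side is unchanged if $b_Q$ is replaced by $b_{Q'}$. The triangle inequality and translation invariance now give
\begin{equation}\label{eq:almost}
\sum_{Q,Q'}\big\|\tau_{|b_Q-b_{Q'}|}\,\rho_{QQ'}-\rho_{QQ'}\big\|_R\le4\theta+2\Delta .
\end{equation}

Consider a pair with $b=|b_Q-b_{Q'}|\ge s/K$. Write $s=kb+b'$, where $k\le K$ is a nonnegative integer and $0\le b'<b\le\eps s$. Translate $k$ times by $b$, and apply \eqref{eq:move} to the remaining translation by $b'$. This gives
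\[
\|\tau_s\rho_{QQ'}-\rho_{QQ'}\|_R\le K\|\tau_b\rho_{QQ'}-\rho_{QQ'}\|_R+2\eps|\rho_{QQ'}| .
\]
For the other pairs the left side is at most $2|\rho_{QQ'}|$, and by (c) these contribute at most $2\eps$ in total. Sum over all pairs, and use \eqref{eq:sym} and \eqref{eq:almost}.
\end{proof}

\subsection{Resampling the future}
Let $\omega^{(n)}=(\omega_0,\dots,\omega_{n-1},\eta_0,\eta_1,\dots)$. Like $\omega_+$, it has law $\nu_+$. We record three facts.

\smallskip
\noindent\textbf{$\bullet$ The new projection is a shear of the old one.}
Since $(\omega_-,\eta)$ has law $\nu$, the space $V_{m+1}(\eta)$ is almost surely a complement of $U^m(\omega_-)$. In the coordinates given by $\omega$, it is therefore cut out by equations
\[
x_j+\sum_{k>m}c_{jk}(\omega,\eta)\,x_k=0,\qquad1\le j\le m .
\]
The space $U^{m-1}(\omega_-)\oplus E_{m+1}(\omega)$ is given by $x_m=0$ and $x_k=0$ for $k>m+1$. So $(m,m+1)$-transversality says precisely that
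\begin{equation}\label{eq:c}
c_{m,m+1}\ne0\quad\text{almost surely.}
\end{equation}

Put $c^{(n)}_{jk}=c_{jk}(\sigma^n\omega,\eta)$; the law of this matrix does not depend on $n$. We have $V_{m+1}(\omega^{(n)})=(M^n_\omega)^{-1}V_{m+1}(\eta)$ almost surely, and the coordinates of $M^n_\omega x$ with respect to $\sigma^n\omega$ are $\lambda_{j,n}x_j$. It follows that $V_{m+1}(\omega^{(n)})$ is the kernel of the map $\tilde\pi_n:\R^d\to\R^m$ given by
\begin{equation}\label{eq:shear}
(\tilde\pi_nx)_j=x_j+\sum_{k>m}c^{(n)}_{jk}\,\frac{\lambda_{k,n}}{\lambda_{j,n}}\,x_k,\qquad1\le j\le m .
\end{equation}

\smallskip
\noindent\textbf{$\bullet$ The fiberwise measures hardly change.}
Fix a finite Borel partition $\cQ$ of $\Lambda$, and let $\phi_Q(\omega_+,x)=\mu_x^{V_{m+1}(\omega_+)}(Q)$. Almost surely, $\phi_Q(\omega_+,\cdot)$ and $\phi_Q(\omega^{(n)},\cdot)$ are the conditional probabilities of $Q$ given $\pi_\omega$ and given $\tilde\pi_n$, respectively. We claim that
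\begin{equation}\label{eq:Delta}
\Delta_n:=\sum_{Q\in\cQ}\int\big|\phi_Q(\omega_+,x)-\phi_Q(\omega^{(n)},x)\big|\,d\mu(x)
\quad\text{satisfies}\quad\bbE\,\Delta_n\to0 .
\end{equation}
Indeed, approximate $\phi_Q$ in $L^1(\nu_+\otimes\mu)$ by a function of $x$ and the first $N$ letters. For $n\ge N$, this function takes the same value at $(\omega_+,x)$ and at $(\omega^{(n)},x)$. Both points have law $\nu_+\otimes\mu$, so the expectation of the term for $Q$ is at most twice the approximation error.

\smallskip
\noindent\textbf{$\bullet$ The coordinate $x_{m+1}$ varies along the fibers.}
With $V=V_{m+1}(\omega_+)$, define a probability measure on $\Lambda\times\Lambda$ by
\[
\widehat\mu_\omega=\int\mu_y^V\otimes\mu_y^V\,d\mu(y),\qquad\text{so that}\qquad
\widehat\mu_\omega(Q\times Q')=\int\phi_Q\phi_{Q'}\,d\mu .
\]
By Theorem \ref{thm:LY}, the law of $x_{m+1}$ under a typical $\mu_y^V$ is exact dimensional with dimension $\delta_{m+1}>0$, so it has no atoms. Hence, for almost every $\omega$,
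\begin{equation}\label{eq:noatom}
\widehat\mu_\omega\big\{(x,x'):x_{m+1}=x'_{m+1}\big\}=0 .
\end{equation}

\subsection{Completing the proof}
Let $\eps\in(0,1)$.

\smallskip
\noindent\textbf{Step 1} (Choice of parameters). We make three choices, in this order.
\begin{enumerate}
\item By \eqref{eq:c}, there is $A\ge1$ such that for every $n$, with probability at least $1-\eps$,
\[
\max_{j,k}|c^{(n)}_{jk}|\le A,\qquad|c^{(n)}_{m,m+1}|\ge A^{-1},\qquad\max_k|x_k|\le A\|x\|\ \text{ for all }x\in\R^d .
\]
Set $L=2A^2/\eps$.
\item By \eqref{eq:noatom}, there is $\kappa>0$ such that, with probability at least $1-\eps$,
\[
\widehat\mu_\omega\big\{(x,x'):|x_{m+1}-x'_{m+1}|\le2\kappa\big\}\le\eps .
\]
Set $K=\lceil ACL/\kappa\rceil$.
\item Let $\cQ$ be a finite Borel partition of $\Lambda$ into nonempty sets of diameter at most
\[
\zeta=\min\Big\{\frac{\kappa}{2A},\frac{\eps}{KA^2}\Big\},
\]
and pick a point $x^Q$ in each $Q\in\cQ$. For all large $n$ we have $d^2A^22^{-gn}\le\eps/K$, and with probability at least $1-\eps$ both \eqref{eq:others} and $\Delta_n\le\eps/K$ hold. The last inequality comes from \eqref{eq:Delta}.
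\end{enumerate}

\smallskip
\noindent\textbf{Step 2} (Applying Lemma \ref{lem:two}). Let $n$ be large, let $(\omega,\eta)$ belong to the three events above, and let $R$ be any box satisfying \eqref{eq:adm}. We check the hypotheses of Lemma \ref{lem:two} for $\pi=\pi_\omega$, $\tilde\pi=\tilde\pi_n$, $\theta=2\eps/K$ and
\[
b_Q=c^{(n)}_{m,m+1}\,\frac{\lambda_{m+1,n}}{\lambda_{m,n}}\,x^Q_{m+1}.
\]

For (a), let $x\in Q$. The term $(j,k)=(m,m+1)$ in \eqref{eq:shear} differs from $b_Q$ by at most $A^2\zeta r_n\le A^2\zeta s$. By \eqref{eq:others}, every other term is at most $A^22^{-2gn}r_n$ in absolute value, while all sides of $R$ have length at least $2^{-gn}r_n$. Therefore
\[
|\tilde\pi_nx-\pi_\omega x-b_Q\be|_R\le A^2\zeta+d^2A^22^{-gn}\le\theta .
\]

For (b), we have $|b_Q-b_{Q'}|\le2A^2r_n\le2A^2s/L=\eps s$.

For (c), suppose that $|b_Q-b_{Q'}|<s/K$. Since $s\le CLr_n$ and $|c^{(n)}_{m,m+1}|\ge A^{-1}$, this gives $|x^Q_{m+1}-x^{Q'}_{m+1}|\le ACL/K\le\kappa$. Hence
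\[
|x_{m+1}-x'_{m+1}|\le\kappa+2A\zeta\le2\kappa\qquad\text{for all }(x,x')\in Q\times Q' .
\]
By the choice of $\kappa$, these products $Q\times Q'$ have total $\widehat\mu_\omega$-mass at most $\eps$.

The lemma now yields
\[
\Psi(\rho_\omega,R)\le K\Big(\frac{8\eps}K+\frac{2\eps}K\Big)+4\eps=14\eps .
\]
Thus $\Psi_{n,L}\le14\eps$ with probability at least $1-3\eps$. Since $\Psi_{n,L}\le2$ always, $\bbE\,\Psi_{n,L}\le20\eps$. This proves Proposition \ref{prop:upper}, and with it Theorem \ref{thm:key}. \qed

\begin{thebibliography}{CSWZ26}

\bibitem[Arn98]{Arn} L. Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem[BHR19]{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. 216 (2019), 601--659.

\bibitem[BK17]{BK} B. B\'ar\'any and A. K\"aenm\"aki, \emph{Ledrappier--Young formula and exact dimensionality of self-affine measures}, Adv. Math. 318 (2017), 88--129.

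\bibitem[Bed84]{Bed} T. Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick, 1984.

\bibitem[BQ11]{BQ11} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011), 1111--1162.

\bibitem[BQ16]{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BL85]{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem[CSWZ26]{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem[EK03]{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. 56 (2003), 1184--1221.

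\bibitem[Fal88]{Fal} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem[FLR02]{FLR} A.-H. Fan, K.-S. Lau and H. Rao, \emph{Relationships between different dimensions of a measure}, Monatsh. Math. 135 (2002), 191--201.

\bibitem[Fen23]{Feng} D.-J. Feng, \emph{Dimension of invariant measures for affine iterated function systems}, Duke Math. J. 172 (2023), 701--774.

\bibitem[GM89]{GM} I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989), no.~5, 11--71.

\bibitem[Hoc14]{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem[Hut81]{Hut} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem[LPTX26]{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

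\bibitem[LPZ26]{LPZ} J. Li, W. Pan and Z. Zhang, \emph{Dimension of affine iterated function systems on $\R^d$}, arXiv:2610.15485.

\bibitem[McM84]{McM} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. 96 (1984), 1--9.

\bibitem[MS23]{MS} I. D. Morris and C. Sert, \emph{A variational principle relating self-affine measures to self-affine sets}, arXiv:2303.03437.

\bibitem[Rap24]{Rap} A. Rapaport, \emph{On self-affine measures associated to strongly irreducible and proximal systems}, Adv. Math. 449 (2024), 109734.

\bibitem[Var19]{Var} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019), 351--397.

\bibitem[Wu25]{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\bibitem[You82]{You} L.-S. Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems 2 (1982), 109--124.

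\end{thebibliography}

\end{document}
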